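\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cop}{cop}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Conformal R-operator and star-triangle relation\\ with spin in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal R-operator of Chicherin, Derkachov and Isaev acts on scalar fields in $\R^n$ and on fields of any spin in $\R^4$. We determine how far it extends. For $n\ge3$, $n\neq4$, and any scaling dimension, a field of irreducible spin has an L-operator, or a quasi-classical solution of the Yang-Baxter equation, if and only if its spin is $(s,\dots,s,\pm s)$ for even $n$, and $0$ or $\frac12$ for odd $n$. We prove a star-triangle relation for any three of these spins in every dimension. It gives an explicit unitary R-operator for fields whose spin is a tensor product of two of them. Up to direct sums, these fields exhaust the unitary actions of the Yangian on finite sums of principal series representations.
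\end{abstract}

\tableofcontents

\section{Introduction}

Spin chains with conformal symmetry account for the integrability of fishnet Feynman graphs \cite{Zam,GK}. For the algebra $s\ell(N)$ any representation can be placed on a site of a chain, because the Yangian has an evaluation homomorphism. For the conformal algebra $so(n+1,1)$ such a homomorphism is in general absent. One therefore has to ask which fields can be placed on a site, and what their R-operator is.

Chicherin, Derkachov and Isaev \cite{CDI}, using the factorization method of \cite{DM}, constructed the R-operator for scalar fields in any dimension and for all spins in dimension four, where $so(6,\C)=s\ell(4,\C)$. Derkachov and Olivucci \cite{DO1,DO2} rewrote the four-dimensional star-triangle relation in terms of fused $su(2)$ R-matrices, and our propagator is modelled on theirs. In general dimension, star-triangle identities with spin $\frac12$ lines are classical \cite{FP,Is}. The interchange relation of \cite{DFO} involves symmetric traceless tensors, which there label the excitations of a chain of scalar fields. Linear and quadratic L-operators of orthogonal type were studied in \cite{IKK,KK,Fr}. Dokmetzoglou and Dolan \cite{DD} tested the Serre relation of the conformal Yangian with vanishing one-site level-one generators. They found that it holds for scalars, and for vectors only on shell in dimension four.

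One would like to have an R-operator for every spin in every dimension. We show that this is impossible, find the exact range of spins, and construct the R-operator in the whole of that range. Call an irreducible $so(n)$-module \emph{admissible} if its highest weight is
\begin{equation}\label{list}
(s,\dots,s,\pm s),\quad s=0,\tfrac12,1,\dots\quad(n\text{ even}),\qquad\qquad
(s,\dots,s),\quad s=0,\tfrac12\quad(n\text{ odd}).
\end{equation}

Section 2 fixes the notation for the conformal algebra and collects the properties of admissible spins.

Section 3 contains the classification. A field of irreducible spin has an L-operator, or a quasi-classical solution of the Yang-Baxter equation, exactly when $n=4$ or the spin is admissible. No assumption is made on the scaling dimension or on the degree of the L-operator (Theorem \ref{th:iff}). A field of spin $w\otimes w'$, with $w,w'$ admissible, always has an L-operator, and in the unitary principal series there are no other multiplets (Theorem \ref{th:class}). For a single chiral spin the existence of an L-operator is close to the constructions of \cite{KK,Fr}, and we claim no priority for that case.

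In Section 4 we prove the star-triangle relation for any three admissible spins in any dimension (Theorem \ref{th:str}). As in the scalar case, the tool is the conformal inversion. Here it reduces the relation to a finite-dimensional Yang-Baxter equation with $so(n)$ symmetry.

In Section 5 we build the R-operator for any two fields of type $w\otimes w'$, and prove that it is unitary and satisfies the Yang-Baxter equation and the RLL-relation (Theorem \ref{th:R}). Scalar fields and four-dimensional fields of spin $(\ell,\dot\ell)$ are special cases.

Appendix A evaluates the Serre relation, and Appendix B treats the finite-dimensional R-matrices.

The negative result concerns solutions of the form $1+\Omega/u+\cdots$, with $\Omega$ the split Casimir operator. Some such condition is needed to exclude trivial solutions. We do not classify non-unitary multiplets of reducible spin.

\section{Conformal algebra in $\R^n$}

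Throughout, $n\ge3$ and repeated Greek indices are summed. A vector in place of an index denotes contraction, as in $S_{z\nu}=z_\mu S_{\mu\nu}$. When a unit vector $e$ is fixed, the indices $i,j$ label an orthonormal basis of $e^\perp$, and sums over them are written out.

\subsection{Differential realization}

Let $\Sigma$ be a finite-dimensional $so(n)$-module with generators $S_{\mu\nu}=-S_{\nu\mu}$. We call $M_{\kappa\lambda}\in\End\Sigma$ a \emph{tensor operator} if
\begin{equation}\label{tensor}
[S_{\mu\nu},M_{\kappa\lambda}]=\delta_{\nu\kappa}M_{\mu\lambda}-\delta_{\mu\kappa}M_{\nu\lambda}+\delta_{\nu\lambda}M_{\kappa\mu}-\delta_{\mu\lambda}M_{\kappa\nu}.
\end{equation}
For $M=S$ these are the commutation relations of $so(n)$. The representation $\rho_{\Delta,\Sigma}$ of $\g=so(n+2,\C)$ on $V=\C[x]\otimes\Sigma$ is
\begin{equation}\label{rho}
P_\mu=\partial_\mu,\quad D=x\cdot\partial+\Delta,\quad L_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu+S_{\mu\nu},\quad K_\mu=x_\mu D-\tfrac12x^2\partial_\mu+S_{\mu\nu}x_\nu .
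\end{equation}
Thus $[D,P_\mu]=-P_\mu$ and $[P_\mu,K_\nu]=N_{\nu\mu}$, where $N_{\nu\mu}=\delta_{\mu\nu}D+L_{\nu\mu}$. For $\re\Delta=n/2$ the same formulas define the unitary principal series on $L^2(\R^n)\otimes\Sigma$.

We normalize the invariant form by $(D,D)=1$ and denote dual bases of $\g$ by $X_\alpha,X^\alpha$. The split Casimir operator is
\[
\Omega=X_\alpha\otimes X^\alpha=D\otimes D-\tfrac12L_{\mu\nu}\otimes L_{\mu\nu}-P_\mu\otimes K_\mu-K_\mu\otimes P_\mu ,
\]
and
\begin{equation}\label{POm}
[P_\mu\otimes1,\Omega]=P_\nu\otimes N_{\nu\mu}-N_{\nu\mu}\otimes P_\nu .
\end{equation}

\subsection{Admissible spins and inversion}

The list \eqref{list} is familiar as the list of spins of free massless conformal fields \cite{Si}. We use the following description of it.

\begin{lemma}\label{lem:adm}
An irreducible module is admissible if and only if $\{S_{\mu\kappa},S_{\nu\kappa}\}$ is a scalar multiple of $\delta_{\mu\nu}$. Equivalently, $S_{z\kappa}S_{z\kappa}=0$ for all null $z\in\C^n$.
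\end{lemma}

\begin{proof}
Both conditions say that $S_{e\kappa}S_{e\kappa}$ is a scalar for unit vectors $e$, that is, that the Casimir operator of $so(n-1)$ is a scalar. Let $\sigma$ be the highest weight. The restriction to $so(n-1)$ is the multiplicity-free sum over the weights $\tau$ with
\[
\sigma_1\ge\tau_1\ge\dots\ge\tau_{m-1}\ge|\sigma_m|\quad(n=2m),\qquad
\sigma_1\ge\tau_1\ge\dots\ge\sigma_m\ge|\tau_m|\quad(n=2m+1),
\]
and $\tau_j-\sigma_j\in\mathbb Z$. The Casimir eigenvalue increases strictly with each $|\tau_j|$. It is therefore constant exactly in the cases \eqref{list}.
\end{proof}

Let $\gamma_\mu$ be Hermitian Dirac matrices, $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. Let $W_s$ be the sum of the admissible modules with a given $s$. It has two chiral summands for even $n$ and $s>0$, and one summand otherwise. We realize them as Cartan powers inside the $2s$-th tensor power of the Dirac spinors. For real $\xi\ne0$ the operator
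\[
I(\xi)=(\gamma\cdot\xi/|\xi|)^{\otimes2s}
\]
is a unitary involution of $W_s$. It maps each summand $w$ to the summand $\bar w$ of opposite chirality, where $\bar w=w$ if there is only one. We have $I(-\xi)=(-1)^{2s}I(\xi)$. Moreover $I(e)$ commutes with $S_{ij}$ and anticommutes with $S_{ie}$.

Put $x'=-x/x^2$. The Clifford identity $y^{-1}-x^{-1}=x^{-1}(x-y)y^{-1}$ gives
\begin{equation}\label{inv}
|x'-y'|=\frac{|x-y|}{|x||y|},\qquad I(x'-y')=I(x)I(x-y)I(y)=I(y)I(x-y)I(x).
\end{equation}
On tensor products, superscripts on $S$ and subscripts on $I$ indicate the \emph{position} of a factor. On $W_s\otimes W_t$ we write $S=S^1+S^2$ and $I=I_1I_2$. The conformal inversion is
\[
(\cI_\Delta\Phi)(x)=|x|^{-2\Delta}I(x)\Phi(x').
\]
It is unitary for $\re\Delta=n/2$ and satisfies $\cI_\Delta P_\mu=2K_\mu\cI_\Delta$.

\section{L-operators}

\subsection{The Yangian}

The Yangian $Y$ of $\g$ \cite{Dr} is generated by $\g$ and by elements $J(X)$, linear in $X\in\g$. The relations are covariance, $[X_1,J(X_2)]=J([X_1,X_2])$, and the Serre relation $Z=0$, where
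\begin{equation}\label{serre}
\begin{split}
Z(X_1,X_2,X_3)={}&[J(X_1),J([X_2,X_3])]+\text{cyclic}\\
&-\big([X_1,X_\alpha],[[X_2,X_\beta],[X_3,X_\gamma]]\big)\,\{X^\alpha,X^\beta,X^\gamma\}.
\end{split}
\end{equation}
Here $\{\cdot,\cdot,\cdot\}$ is $\frac1{24}$ times the sum of the six orderings; see \cite[Definition 2.1]{GRW}. The coproduct is
\begin{equation}\label{cop}
\cop X=X\otimes1+1\otimes X,\qquad \cop J(X)=J(X)\otimes1+1\otimes J(X)+\tfrac12[X\otimes1,\Omega].
\end{equation}
We use three known facts.
\begin{itemize}
\item[(Y1)] With $\deg X=0$ and $\deg J(X)=1$, the associated graded algebra of $Y$ is $U(\g[t])$ \cite[Proposition 2.2]{GRW}.
\item[(Y2)] There is a universal solution $1+\Omega/u+\cdots\in(Y\otimes Y)[[u^{-1}]]$ of the Yang-Baxter equation \cite{Dr,GTW}.
\item[(Y3)] Let $F$ be a nontrivial irreducible finite-dimensional $Y$-module, such as the vector or a spinor representation. There is a series $\mathrm L(u)=1+\Omega/u+\cdots$ with coefficients in $\End F\otimes Y$ that obeys the RLL-relation with the R-matrix of $F$, and $\cop\mathrm L=\mathrm L_1\mathrm L_2$. Conversely, any solution of that RLL-relation with this expansion and with entries acting on a $\g$-module extends the module to $Y$ \cite{Dr,GRW,We}.
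\end{itemize}
So a representation has an L-operator precisely when it extends to $Y$. For conformal fields this is a finite-dimensional problem.

\begin{proposition}\label{pr:M}
The formula $J(P_\mu)=\frac12M_{\mu\nu}\partial_\nu$ gives a bijection between covariant maps $J:\g\to\End V$ and tensor operators $M$ on $\Sigma$ such that
\begin{equation}\label{E1}
\Delta M_{zz}+M_{z\kappa}S_{z\kappa}=0\qquad\text{for all null }z.
\end{equation}
For such a map, the Serre relation is equivalent to $Z(D,P_\mu,P_\nu)=0$ for all $\mu,\nu$, and also to
\begin{equation}\label{E2}
[M_{qp},M_{q'p}]=[S_{qp},S_{q'p}]\qquad\text{for all }p,q,q'\in\C^n .
\end{equation}
\end{proposition}

\begin{proof}
For a covariant map, $J(P_\mu)$ commutes with all $\partial_\nu$ and lowers the degree by one. Hence it has the stated form, and rotation covariance means that $M$ is a tensor operator. For null $z$, \eqref{tensor} gives
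\[
[M_{z\kappa}\partial_\kappa,K_z]=M_{z\kappa}N_{z\kappa}-x_\lambda[S_{z\lambda},M_{z\kappa}]\partial_\kappa=\Delta M_{zz}+M_{z\kappa}S_{z\kappa}.
\]
Since $[P_z,K_z]=0$, condition \eqref{E1} is necessary.

Conversely, assume \eqref{E1}. Choose a Borel subalgebra containing all $P_\mu$, and let $P_z$ be its highest root vector. Under the adjoint action on $\End V$, the operator $M_{z\kappa}\partial_\kappa$ is a highest vector of the same weight as $P_z$. It generates a finite-dimensional $so(n)$-module. The one simple root of $\g$ outside $so(n)$ is orthogonal to the highest root, and its lowering operator $K_z$ annihilates this vector. By the presentation of finite-dimensional irreducible modules \cite[\S21.4]{Hu}, the vector generates a quotient of the adjoint representation. This defines $J$ uniquely.

The statement about the Serre relation is proved in Appendix A.
\end{proof}

\subsection{Fields that have an L-operator}

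\begin{theorem}\label{th:class}
\begin{itemize}
\item[(a)] Let $\bu_k=(u_k,w_k)$, $k=1,2$, with $u_k\in\C$ and $w_k$ admissible. The formulas
\begin{equation}\label{JP}
\Sigma=w_1\otimes w_2,\qquad\Delta=\tfrac n2+u_2-u_1,\qquad
J(P_\mu)=\tfrac12\big[(u_1+u_2)\delta_{\mu\nu}+S^1_{\mu\nu}-S^2_{\mu\nu}\big]\partial_\nu
\end{equation}
extend $\rho_{\Delta,\Sigma}$ to a $Y$-module, denoted by $V(\bu_1,\bu_2)$.
\item[(b)] If $\Sigma$ is irreducible and $\Delta\in\C$, every extension of $\rho_{\Delta,\Sigma}$ to $Y$ is of this form.
\item[(c)] Consider a finite orthogonal sum of representations $\rho_{\Delta_k,\Sigma_k}$ with $\re\Delta_k=n/2$. Every extension to $Y$ that is unitary, in the sense that the $J(P_\mu)$ are formally self-adjoint, is a direct sum of modules $V(\bu_1,\bu_2)$ with imaginary $u_1,u_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Condition \eqref{E2} holds because $S^1$ and $S^2$ commute. The left side of \eqref{E1} equals
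\begin{equation}\label{diff}
S^1_{z\kappa}S^1_{z\kappa}-S^2_{z\kappa}S^2_{z\kappa},
\end{equation}
which vanishes by Lemma \ref{lem:adm}.

(b), (c) In case (c), $J(P_\mu)$ is a series in $\partial$ with constant matrix coefficients. By $[D,J(P_\mu)]=-J(P_\mu)$, a term of order $d$ changes $\Delta$ by $d-1$. All $\Delta_k$ have the same real part, so only $d=1$ occurs. We may thus assume that there is a single $\Delta$, and Proposition \ref{pr:M} applies in both cases. In case (c) the $M_{\mu\nu}$ are anti-Hermitian.

\emph{Step 1: the symmetric part of $M$ is $c\,\delta_{\mu\nu}$, where $c=\frac1nM_{\mu\mu}$.} Fix a real unit vector $e$ and put $h=M_{ee}$. Equation \eqref{E2} with $p=q'=e$ gives $[M_{ie},h]=0$. Equation \eqref{tensor} gives $[S_{ie},M_{ie}]=M_{ii}-h$. Hence, for every polynomial $f$,
\begin{equation}\label{trace}
\tr f(h)(M_{ii}-h)=\tr S_{ie}[M_{ie},f(h)]=0 .
\end{equation}
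In case (b), $c$ is a scalar by Schur's lemma. The operator $h$ is diagonalizable, since it commutes with $so(n-1)$ and the restriction to $so(n-1)$ is multiplicity-free. Summing \eqref{trace} over $i$ gives $\tr f(h)(c-h)=0$ for all $f$, so $h=c$.

In case (c), take $f(h)=h$ and add the same equation with $e$ and $i$ exchanged. This gives $\tr(M_{ii}-M_{ee})^2=0$, so $M_{ii}=M_{ee}$ and again $h=c$. The anti-Hermitian operator $c$ commutes with $S$. It also commutes with $M$, because $[M_{ie},h]=0$. Passing to its eigenspaces, we may assume that $c$ is an imaginary scalar.

\emph{Step 2: the spin splits in two.} Write $M_{\mu\nu}=c\,\delta_{\mu\nu}+E_{\mu\nu}$ with $E$ antisymmetric. The expression
\[
T(q,p,q',p')=[E_{qp},E_{q'p'}]-[S_{qp},S_{q'p'}]
\]
is antisymmetric in $(q,p)$ and in $(q',p')$. By \eqref{E2} it is also antisymmetric in $(p,p')$. It is thus totally antisymmetric, and so even under the exchange of the pairs $(q,p)$ and $(q',p')$. By construction it is odd under this exchange. Therefore $T=0$.

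Together with \eqref{tensor}, this shows that $S^1=\frac12(S+E)$ and $S^2=\frac12(S-E)$ are commuting representations of $so(n)$. So $\Sigma$ is a sum of products $w_1\otimes w_2$ of irreducible modules, with a single term in case (b).

\emph{Step 3: the two spins are admissible.} Condition \eqref{E1} says that \eqref{diff} vanishes. Its two terms act on different factors, so both are scalars. They have nonzero weight, so both are zero. Lemma \ref{lem:adm} now applies. Finally, $u_1$ and $u_2$ are determined by $u_1+u_2=c$ and $u_2-u_1=\Delta-n/2$.
\end{proof}

\subsection{The Yang-Baxter equation}

The obstruction applies to the Yang-Baxter equation itself. A \emph{quasi-classical solution} on $V$ is a series $R(u)=1+\Omega u^{-1}+R^{(2)}u^{-2}+\cdots$, with coefficients in the algebraic tensor product $\End V\otimes\End V$, such that
\begin{equation}\label{YBE}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
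\end{equation}
Powers of $u+v$ are expanded in $v/u$. The definition covers all series whose coefficients are differential operators with polynomial coefficients.

\begin{theorem}\label{th:iff}
Let $\Sigma$ be irreducible and $\Delta\in\C$. The following are equivalent for $\rho_{\Delta,\Sigma}$:
\begin{itemize}
\item[(i)] there is a quasi-classical solution of the Yang-Baxter equation;
\item[(ii)] there is an L-operator as in {\rm(Y3)}, for one or for every auxiliary space $F$;
\item[(iii)] $n=4$, or $\Sigma$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
For $n\ne4$ the algebra $so(n)$ is simple, so $w_1\otimes w_2$ is irreducible only if one factor is trivial. For $n=4$ every irreducible module is a product $(\ell,0)\otimes(0,\dot\ell)$ of admissible ones. By Theorem \ref{th:class} and (Y3), conditions (ii) and (iii) are both equivalent to the existence of an extension to $Y$. By (Y2) they imply (i). It remains to obtain an extension from (i). The finite-dimensional version of this step goes back to \cite{Dr}.

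The coefficient of $u^{-1}$ in \eqref{YBE} shows that $R(v)$ is $\g$-invariant. Put $Q=R^{(2)}-\frac12\Omega^2$. Take the coefficient of $u^{-2}$ and subtract $\frac12(\Omega_{12}+\Omega_{13})^2$, which commutes with $R_{23}$. We get
\[
\big(Q_{12}+Q_{13}-v\Omega_{13}+\tfrac12[\Omega_{12},\Omega_{13}]\big)R_{23}(v)=R_{23}(v)\big(Q_{12}+Q_{13}-v\Omega_{13}-\tfrac12[\Omega_{12},\Omega_{13}]\big).
\]
Since $Q$ is invariant, its first tensor factors span, together with $\g$, a finite-dimensional $\g$-submodule of $\End V$. Let $\pi$ be an equivariant projection of this submodule onto $\g$, and put $\phi_X=-(X,\pi(\cdot))$. Then $J(X)=(\phi_X\otimes\mathrm{id})Q$ is covariant. Applying $\phi_X$ to the first factor of the last equation gives
\[
\big(J_2(X)+J_3(X)+vX_3+\tfrac12[X_2,\Omega_{23}]\big)R_{23}(v)=R_{23}(v)\big(J_2(X)+J_3(X)+vX_3-\tfrac12[X_2,\Omega_{23}]\big).
\]
So $R(v)$ intertwines the coproduct \eqref{cop} and its opposite, with $J$ shifted by $vX$ in the second factor.

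Let $Z=Z(D,P_\mu,P_\nu)$. By the Jacobi identity, $Z$ is unchanged by the shift. Now compute $\cop Z-Z\otimes1-1\otimes Z$ using covariance alone. The result lies in
\[
J(\g)\otimes\g+\g\otimes J(\g)+U(\g)\otimes U(\g).
\]
By (Y1) this space embeds in $Y\otimes Y$, where the expression is zero. Hence it vanishes identically, and the same holds for the opposite coproduct. It follows that $R(v)$ commutes with $Z\otimes1+1\otimes Z$. At order $v^{-1}$ this reads
\[
[X_\alpha,Z]\otimes X^\alpha+X_\alpha\otimes[X^\alpha,Z]=0 .
\]
Reducing the first factor modulo $\g$, we find $[\g,Z]\subset\g$. Thus $Z=-\frac12[D,Z]$ lies in $\g$. But $\operatorname{ad}D$ has no eigenvalue $-2$ on $\g$, so $Z=0$. Proposition \ref{pr:M} gives the extension.
\end{proof}

\begin{remark}
Unitarity cannot simply be dropped from Theorem \ref{th:class}(c). Tensor a scalar field of generic dimension with a tensor power of the spinor representation of $Y$. The result is a $Y$-module and a finite sum of conformal fields with shifted dimensions, and any prescribed spin occurs in some such sum.
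\end{remark}

\section{Intertwining operators and star-triangle relation}

\subsection{R-matrices for admissible spins}

We need the rational $so(n)$-invariant R-matrices on products of admissible modules. They go back to \cite{SW} for spinors, and in general they follow from the spectral decomposition method \cite{Mac}. Write
\[
\check r(a)=\mathbb P\,r(a):W_s\otimes W_t\to W_t\otimes W_s,
\]
where $\mathbb P$ is the permutation and $r(a)$ is a scalar on each irreducible component of each product $w\otimes w'$. If $s=0$ or $t=0$, put $r=1$. Otherwise the scalars are as follows.

Let $n=2m$. Up to a reflection, $w$ has highest weight $(s,\dots,s)$ and $w'$ has highest weight $(t,\dots,t,\pm t)$. Let $j$ run over the positive integers among $m-1,m-3,\dots$ for the upper sign, and among $m-2,m-4,\dots$ for the lower sign. By \cite{Li,Ok}, $w\otimes w'$ is the multiplicity-free sum of the modules with highest weights
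\begin{equation}\label{dec}
\sigma=(s+t,\dots,s+t,s\pm t)-\sum_jk_j(\epsilon_j+\epsilon_{j+1}),\qquad 0\le k_j\le2\min(s,t),
\end{equation}
where the integers $k_j$ increase weakly with $j$. On such a component, and on its reflection, put
\begin{equation}\label{reven}
r_\sigma(a)=\prod_j\prod_{l=0}^{k_j-1}\frac{a-(s+t+m-j-1-l)}{a+(s+t+m-j-1-l)} .
\end{equation}

For odd $n$, $W_{1/2}\otimes W_{1/2}$ is the sum of the $k$-forms with $k=0,2,\dots,n-1$. Put $r=1$ on the component with the largest highest weight, and
\begin{equation}\label{rodd}
\frac{r_{k+2}(a)}{r_k(a)}=\frac{a-(k+1-n/2)}{a+(k+1-n/2)} .
\end{equation}

\begin{proposition}\label{pr:r}
The matrix $\check r(a)$ is holomorphic for $\re a>-\frac12$ and unitary for imaginary $a$. It commutes with $S_{\mu\nu}$ and $I(\xi)$, and $\check r(-a)\check r(a)=1$. With $B_{\mu\nu}=S^1_{\mu\kappa}S^2_{\kappa\nu}-S^2_{\mu\kappa}S^1_{\kappa\nu}$,
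\begin{gather}
a\{S^2_{\mu\nu}-S^1_{\mu\nu},\check r(a)\}+[B_{\mu\nu},\check r(a)]=0,\label{rB}\\
\check r_{12}(a)\,\check r_{23}(a+b)\,\check r_{12}(b)=\check r_{23}(b)\,\check r_{12}(a+b)\,\check r_{23}(a).\label{rYB}
\end{gather}
\end{proposition}

A proof is included in Appendix B.

\subsection{The propagator}

The basic object of the construction is the matrix function
\begin{equation}\label{A}
A(a;\xi)=|\xi|^{2a}\,I_1(\xi)\,\check r(a)\,I_1(\xi)=|\xi|^{2a}\,I_2(\xi)\,\check r(a)\,I_2(\xi).
\end{equation}
It maps $w\otimes w'$ to $\bar w'\otimes\bar w$. It is unitary for imaginary $a$, and $A(-a;\xi)A(a;\xi)=1$. Homogeneity and rotation covariance read
\begin{equation}\label{A0}
\xi\cdot\partial A=2aA,\qquad(\xi_\mu\partial_\nu-\xi_\nu\partial_\mu)A=-[S_{\mu\nu},A].
\end{equation}
Introduce the operator
\[
\widetilde K_\mu(\beta)=(\xi\cdot\partial+\beta)\partial_\mu-\tfrac12\xi_\mu\partial^2-S_{\mu\nu}\partial_\nu .
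\]
In the momentum representation, with $\xi=p$, the generator $K_\mu$ of \eqref{rho} is $-i\widetilde K_\mu(n-\Delta)$.

\begin{proposition}\label{pr:A}
For $\xi\ne0$,
\begin{gather}
[(S^1_{\mu\nu}-S^2_{\mu\nu})\xi_\nu,A]=0,\label{A1}\\
\{S_{\mu\nu},\partial_\nu A\}=0,\label{A2}\\
\widetilde K_\mu(\tfrac n2-a)\circ A=A\circ\widetilde K_\mu(\tfrac n2+a).\label{A3}
\end{gather}
\end{proposition}

\begin{proof}
It suffices to check \eqref{A1} and \eqref{A2} at $\xi=e$. Conjugation by $I_1(e)$ turns $A$ into $\check r$ and $S^1_{ie}-S^2_{ie}$ into $-S_{ie}$. This proves \eqref{A1}.

By \eqref{A0}, at $\xi=e$ we have $\partial_eA=2aA$, $\partial_jA=[S_{je},A]$ and $[S_{ij},A]=0$. For $\mu=e$ the left side of \eqref{A2} is $-[\sum_jS_{je}^2,A]$. By Lemma \ref{lem:adm}, conjugation by $I_1(e)$ turns $\sum_jS_{je}^2$ into a constant minus itself, which commutes with $\check r$. For $\mu=i$ the left side of \eqref{A2} is
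\[
2a\{S_{ie},A\}+\Big[\sum_j\{S_{ij},S_{je}\},A\Big],\qquad\text{where}\qquad
\sum_j\{S_{ij},S_{je}\}=2\sum_j\big(S^1_{ij}S^2_{je}+S^2_{ij}S^1_{je}\big),
\]
again by Lemma \ref{lem:adm}. Conjugation by $I_1(e)$ turns this into twice the left side of \eqref{rB}, with indices $ie$. This proves \eqref{A2}.

In \eqref{A3} the second-order terms agree, and the first-order terms agree by \eqref{A0}. The divergence of the second equation in \eqref{A0} gives
\[
\xi_\mu\partial^2A=(n+2a-2)\partial_\mu A-[S_{\mu\nu},\partial_\nu A].
\]
Hence the term of order zero is
\[
(\tfrac n2+a-1)\partial_\mu A-\tfrac12\xi_\mu\partial^2A-S_{\mu\nu}\partial_\nu A=-\tfrac12\{S_{\mu\nu},\partial_\nu A\}=0.\qedhere
\]
\end{proof}

Put $\hat p=-i\partial$ and $\cI=\cI_{n/2}$. The next statement identifies $A(a;\hat p)$ as an intertwining operator of Knapp-Stein type \cite{KS}.

\begin{proposition}\label{pr:inv}
For $-\frac12<\re a<0$, the operator $A(a;\hat p)$ is the convolution with
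\begin{equation}\label{G}
G(a;x)=|x|^{-n-2a}\,I(x)\,C(a),
\end{equation}
where the constant matrix $C(a)$ commutes with all $S_{\mu\nu}$ and $I(y)$. For imaginary $a$, on $L^2(\R^n)\otimes W_s\otimes W_t$,
\begin{equation}\label{IA}
\cI\,A(a;\hat p)=|x|^{2a}\,A(a;\hat p)\,|x|^{2a}\,\cI .
\end{equation}
\end{proposition}

\begin{proof}
In the stated strip, $A$ and its first derivatives are locally integrable, so \eqref{A2} holds in the sense of distributions. The inverse Fourier transform $G$ of $A$ is rotation covariant, homogeneous of degree $-n-2a$, and smooth away from the origin. Since $\re a<0$, it is a locally integrable function.

The Fourier transform of \eqref{A2} is $\{S_{\mu\nu}x_\nu,G(x)\}=0$. So $G(e)$ anticommutes with $S_{ie}$ and commutes with $S_{ij}$. Hence $C=I(e)G(e)$ commutes with $so(n)$, and covariance gives \eqref{G}. Since $\check r$ commutes with $I(e)$, we have
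\[
I(e)A(a;p)I(e)=A\big(a;2(e\cdot p)e-p\big).
\]
It follows that $I(e)$ commutes with $G(e)$, and so with $C$. By rotation invariance every $I(y)$ commutes with $C$.

Now \eqref{inv} gives
\[
G(x'-y')=(|x||y|)^{n+2a}\,I(x)\,G(x-y)\,I(y).
\]
Substitute $y\to y'$ in the convolution, with $d^ny'=|y|^{-2n}d^ny$. This proves \eqref{IA} for matrix elements between functions in $C_c^\infty(\R^n\setminus0)$. These matrix elements are continuous up to $\re a=0$, by dominated convergence in momentum space. For $\re a=0$ both sides of \eqref{IA} are unitary, so the identity holds on $L^2$.
\end{proof}

\subsection{Star-triangle relation}

\begin{theorem}\label{th:str}
Let $n\ge3$, let $s_1,s_2,s_3$ be any values from \eqref{list}, and let $a,b$ be imaginary. On $L^2(\R^n)\otimes W_{s_1}\otimes W_{s_2}\otimes W_{s_3}$,
\begin{equation}\label{str}
A_{12}(a;\hat p)\,A_{23}(a+b;x)\,A_{12}(b;\hat p)=A_{23}(b;x)\,A_{12}(a+b;\hat p)\,A_{23}(a;x).
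\end{equation}
\end{theorem}

\begin{proof}
Let $\cI$ act with the spin factor $I_1I_2$, whichever spins occupy the first two positions. From $A_{23}=|x|^{2a}I_2\check r_{23}I_2$ we get
\begin{equation}\label{IB}
\cI\,A_{23}(a;x)=(-1)^{2s+2t}\,|x|^{-2a}\,\check r_{23}(a)\,\cI,
\end{equation}
where $s,t$ are the two spins being exchanged.

Conjugate \eqref{str} by $\cI$, using \eqref{IA} and \eqref{IB}. The signs multiply to $(-1)^{2s_1+2s_3}$ on each side. The powers of $|x|$ between neighbouring factors cancel. Each side keeps $|x|^{2a}$ on the left and $|x|^{2b}$ on the right. Thus \eqref{str} is equivalent to
\[
A_{12}(a;\hat p)\,\check r_{23}(a+b)\,A_{12}(b;\hat p)=\check r_{23}(b)\,A_{12}(a+b;\hat p)\,\check r_{23}(a).
\]
This equation involves $\hat p$ only. Since $I_1(p)$ is an involution commuting with $\check r_{23}$, it is \eqref{rYB} conjugated by $I_1(p)$ and multiplied by $|p|^{2(a+b)}$.
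\end{proof}

\begin{remark}
The matrix elements of both sides of \eqref{str} between functions in $C_c^\infty(\R^n\setminus0)$ are holomorphic for $|\re a|,|\re b|<\frac14$. Indeed, $A(b;\hat p)\Phi$ is smooth and decays like $|y|^{-n-2\re b}$. For negative real parts in this range we obtain the convergent integral form
\[
\int d^ny\;G_{12}(a;x-y)\,A_{23}(a+b;y)\,G_{12}(b;y-z)=A_{23}(b;x)\,G_{12}(a+b;x-z)\,A_{23}(a;z).
\]
For $n=4$ and alternating chiralities, $\check r$ is the fused $su(2)$ R-matrix and \eqref{str} is the relation (2.28) of \cite{DO2}.
\end{remark}

\section{General R-operator}

We follow the scheme of \cite{DM,CDI}. Consider a chain whose $j$-th site has coordinate $x_j$ and carries $V(\bu_{2j-1},\bu_{2j})$, with all $u_k$ imaginary. The spin $w_k$ occupies position $k$. Put
\[
\xi_{2j-1}=\hat p_j,\qquad\xi_{2j}=x_j-x_{j+1},\qquad\sS_k(a)=A_{k,k+1}(a;\xi_k).
\]
Taken at $a=u_k-u_{k+1}$, the unitary operator $\sS_k$ represents the transposition
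\[
(\bu_k,\bu_{k+1})\mapsto(\bar\bu_{k+1},\bar\bu_k),\qquad\text{where }\bar\bu=(u,\bar w).
\]
For two sites define
\begin{equation}\label{R}
\sR=\sS_2(u_1-u_4)\,\sS_1(u_1-u_3)\,\sS_3(u_2-u_4)\,\sS_2(u_2-u_3).
\end{equation}
Each spin is moved twice, so its chirality is restored. Hence $\sR$ takes the parameters $(\bu_1,\bu_2,\bu_3,\bu_4)$ to $(\bu_3,\bu_4,\bu_1,\bu_2)$. The spectral parameters of the two sites are $u=\frac12(u_1+u_2)$ and $v=\frac12(u_3+u_4)$, and $\sR$ depends on them only through $u-v$.

\begin{theorem}\label{th:R}
Let $n\ge3$, let all $w_k$ be admissible and all $u_k$ imaginary. The operator $\sR$ is unitary and intertwines the actions of the conformal group. On any three sites it satisfies the Yang-Baxter equation
\begin{equation}\label{RRR}
\sR_{12}(v-v')\,\sR_{23}(u-v')\,\sR_{12}(u-v)=\sR_{23}(u-v)\,\sR_{12}(u-v')\,\sR_{23}(v-v'),
\end{equation}
where $u,v,v'$ are their spectral parameters. For every auxiliary space in {\rm(Y3)} it satisfies the RLL-relation
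\begin{equation}\label{RLL}
\sR\;\mathrm L_1(\bu_1,\bu_2)\,\mathrm L_2(\bu_3,\bu_4)=\mathrm L_1(\bu_3,\bu_4)\,\mathrm L_2(\bu_1,\bu_2)\;\sR .
\end{equation}
Here the coefficients of the L-operators are differential operators, and \eqref{RLL} holds coefficientwise as an identity of maps from $C_c^\infty(U)$ to distributions on $U=\{x_1\ne x_2\}$.
\end{theorem}

\begin{proof}
\emph{Yang-Baxter equation.} We have $\sS_k(-a)\sS_k(a)=1$, and $\sS_k$ commutes with $\sS_l$ for $|k-l|\ge2$. The pair $(\xi_k,\xi_{k+1})$ is unitarily equivalent to $(\hat p,x)$, the other variables being spectators. For odd $k$ this is a linear change of variables, and for even $k$ one adds a Fourier transform. Theorem \ref{th:str} therefore gives
\[
\sS_k(a)\,\sS_{k+1}(a+b)\,\sS_k(b)=\sS_{k+1}(b)\,\sS_k(a+b)\,\sS_{k+1}(a).
\]
These are the Coxeter relations, so a product of the $\sS_k$ depends only on the permutation of parameters that it represents. The two sides of \eqref{RRR} represent the same permutation of six parameters.

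\emph{Conformal group.} The group is generated by translations and their conjugates by the inversion. All $\sS_k$ commute with translations. Equation \eqref{IA} says that $\cI_{n/2+a}\,\sS_1(a)=\sS_1(a)\,\cI_{n/2-a}$, and likewise for $\sS_3$. From \eqref{inv} and the two forms of \eqref{A},
\[
A_{23}(a;x_1'-x_2')=(|x_1||x_2|)^{-2a}\,I_2(x_1)I_3(x_2)\,A_{23}(a;x_1-x_2)\,I_2(x_1)I_3(x_2).
\]
So $\sS_2(a)$ intertwines the inversions when both scaling dimensions are lowered by $a$. By \eqref{JP}, this is the effect of exchanging $u_2$ and $u_3$.

\emph{RLL-relation.} By (Y3) it suffices to show that each factor of \eqref{R} intertwines the actions of $Y$. The Yangian is generated by $P_\mu$, $K_\mu$ and $J(P_\mu)$, and the case of $P_\mu$ is clear.

Take first $\sS_1(a)$ with $a=u_1-u_2$, so that $\Delta=\frac n2-a$. In the momentum representation it intertwines $J(P_\mu)$ by \eqref{A1} and $K_\mu$ by \eqref{A3}. Since $n\ge3$, the derivatives of $A$ up to order two are locally integrable. These identities therefore hold as maps from Schwartz functions to tempered distributions, and they extend to products of generators. The same applies to $\sS_3$.

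Take now $\sS_2(a)$ with $a=u_2-u_3$. Put $\xi=x_1-x_2$, $\eta=\frac12(x_1+x_2)$ and $\Pi=\partial/\partial\eta$. From here on $S=S^2+S^3$, and $\partial=\partial/\partial\xi$. Let $K_\mu$ and $K'_\mu$ be the total generators before and after the transposition. Their vector field part acts on functions of $\xi$ as $\eta_\mu\,\xi\cdot\partial+\eta_\nu(\xi_\mu\partial_\nu-\xi_\nu\partial_\mu)$. Using \eqref{A0}, and lowering both dimensions by $a$, we find
\[
K'_\mu\sS_2-\sS_2K_\mu=-\eta_\nu[S_{\mu\nu},A]+[S^2_{\mu\nu}x_{1\nu}+S^3_{\mu\nu}x_{2\nu},A]=\tfrac12[(S^2_{\mu\nu}-S^3_{\mu\nu})\xi_\nu,A].
\]
This vanishes by \eqref{A1}.

Next, substitute \eqref{POm} and \eqref{JP} into \eqref{cop}. With $\partial_1=\partial/\partial x_1$ and $\partial_2=\partial/\partial x_2$,
\begin{align*}
2\cop J(P_\mu)={}&\xi_\mu\,\partial_1\!\cdot\partial_2-\xi_\nu(\partial_{1\nu}\partial_{2\mu}+\partial_{2\nu}\partial_{1\mu})+(u_1+u_2+\Delta_2)\partial_{1\mu}+(u_3+u_4-\Delta_1)\partial_{2\mu}\\
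&+(S^1_{\mu\nu}-S^4_{\mu\nu})(\partial_1+\partial_2)_\nu-S_{\mu\nu}(\partial_1-\partial_2)_\nu .
\end{align*}
Inserting $\partial_{1,2}=\frac12\Pi\pm\partial$, $\Delta_1=\frac n2+u_2-u_1$ and $\Delta_2=\frac n2+u_4-u_3$, we obtain
\[
\cop J(P_\mu)=\widetilde K_\mu(\tfrac n2+a)+\tfrac12\big[(u_1+u_4)\delta_{\mu\nu}+S^1_{\mu\nu}-S^4_{\mu\nu}\big]\Pi_\nu+\tfrac18\xi_\mu\Pi^2-\tfrac14(\xi\cdot\Pi)\Pi_\mu .
\]
The first term is intertwined by \eqref{A3}. The others commute with $\sS_2$ and do not contain $u_2$ or $u_3$.

Finally, $\sS_2$ is multiplication by a smooth matrix function on $U$. It preserves both $C_c^\infty(U)$ and the distributions on $U$. The identities for the factors of \eqref{R} can therefore be composed, and they give \eqref{RLL}.
\end{proof}

\begin{remark}
For trivial spins, \eqref{R} is the scalar R-operator of \cite{CDI}, with $(u_1,u_2,u_3,u_4)=(u_-,u_+,v_-,v_+)$. For two fields of irreducible admissible spins $w,w'$, take $w_2$ and $w_4$ trivial. Numbering only the two remaining spin factors, and with $x_{12}=x_1-x_2$, we get
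\[
\sR=|x_{12}|^{2(u_1-u_4)}I_2(x_{12})\;\;|\hat p_1|^{2(u_1-u_3)}I_1(\hat p_1)\,\check r(u_1-u_3)\,I_1(\hat p_1)\;\;|\hat p_2|^{2(u_2-u_4)}\;\;|x_{12}|^{2(u_2-u_3)}I_2(x_{12}).
\]
\end{remark}

\begin{remark}
The identities \eqref{A1} and \eqref{A3} exchange roles in the proof. For $\sS_1$ they give the intertwining of $J(P_\mu)$ and $K_\mu$ respectively, and for $\sS_2$ the order is reversed. This is the duality between $\sS_1$ and $\sS_2$ observed in \cite{CDI}.
\end{remark}

\begin{remark}
By Theorem \ref{th:class}(c), formula \eqref{R} provides an R-operator for any two unitary $Y$-modules that are finite sums of principal series. The spins occurring in such modules are exactly the components of the products $w\otimes w'$. In odd dimensions these are the spinor and the differential forms. In even dimensions they are the weights \eqref{dec} and their reflections. They include all forms and all symmetric traceless tensors. For $n\neq4$, a symmetric traceless tensor of positive rank occurs only as a member of a multiplet, by Theorem \ref{th:iff}.
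\end{remark}

\appendix

\section{Appendix: The Serre relation}

We finish the proof of Proposition \ref{pr:M}. For $(X_1,X_2,X_3)=(D,P_\mu,P_\nu)$, the first line of \eqref{serre} equals
\[
2[J(P_\mu),J(P_\nu)]=\tfrac12[M_{\mu\kappa}\partial_\kappa,M_{\nu\lambda}\partial_\lambda].
\]
In the cubic term use $([D,X_\alpha],X)X^\alpha=-[D,X]$ and \eqref{POm}. The contribution of $[N,N]$ is killed by $\operatorname{ad}D$, and what remains is
\[
\{[N_{\lambda\nu},P_\kappa],N_{\kappa\mu},P_\lambda\}-(\mu\leftrightarrow\nu).
\]
Since $[N_{\lambda\nu},P_\kappa]=-\delta_{\lambda\nu}P_\kappa+\delta_{\nu\kappa}P_\lambda-\delta_{\lambda\kappa}P_\nu$, this equals
\[
2\{L_{\nu\mu},P_\kappa,P_\kappa\}-2\{L_{\kappa\mu},P_\kappa,P_\nu\}+2\{L_{\kappa\nu},P_\kappa,P_\mu\}.
\]
Moving $L$ to the left produces only the symmetric tensors $P_\mu P_\nu$ and $\delta_{\mu\nu}P^2$. They must cancel, because the expression is antisymmetric in $\mu,\nu$. After this reordering the orbital part of $L$ cancels too, and we are left with
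\[
\tfrac12\big(S_{\nu\mu}\partial^2+S_{\mu\kappa}\partial_\kappa\partial_\nu-S_{\nu\kappa}\partial_\kappa\partial_\mu\big)=\tfrac12[S_{\mu\kappa}\partial_\kappa,S_{\nu\lambda}\partial_\lambda].
\]
Thus $Z(D,P_\mu,P_\nu)=0$ is equivalent to \eqref{E2}.

It remains to see that these relations imply all the others. The first line of \eqref{serre} depends only on the element
\[
X_1\wedge[X_2,X_3]+\text{cyclic}\ \in\ \Lambda^2_0=\ker(\Lambda^2\g\to\g).
\]
If a linear combination of triples has zero image in $\Lambda_0^2$, its cubic term vanishes in $Y$, and hence in $U(\g)$ by (Y1). So $Z$ factors through an equivariant map on a submodule of $\Lambda^2_0$. This submodule contains $P_\mu\wedge P_\nu$, which is half the image of $(D,P_\mu,P_\nu)$.

The module $\Lambda_0^2$ consists of the traceless tensors of shape $(2,1,1)$. It is irreducible for $n\ne4$ and has two components for $n=4$. In each case its highest weights have first coordinate $2$, so its highest vectors lie in the span of the $P_\mu\wedge P_\nu$. These elements therefore generate $\Lambda^2_0$, and $Z=0$ follows. \qed

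\section{Appendix: Finite-dimensional R-matrices}

We prove Proposition \ref{pr:r}. Each eigenvalue of $r(a)$ is a product of factors $(a-c)/(a+c)$ with $c\ge\frac12$. The eigenvalues are unchanged by a reflection and by the exchange of the two modules. This gives all the assertions except \eqref{rB} and \eqref{rYB}.

Let $\omega=-\frac12S^1_{\mu\nu}S^2_{\mu\nu}$. Then $B_{\mu\nu}=[S^1_{\mu\nu},\omega]$. On the component $\sigma$, the operator $\omega$ equals $\frac12C_\sigma$ plus a constant, where $C_\sigma=\sum_j\sigma_j(\sigma_j+n-2j)$. Equation \eqref{rB} is equivalent to $2a[S^1_{\mu\nu},r]=\{B_{\mu\nu},r\}$. It therefore holds if
\begin{equation}\label{ratio}
\frac{r_\sigma}{r_\tau}=\frac{a-c}{a+c},\qquad c=\tfrac14(C_\tau-C_\sigma),
\end{equation}
whenever $S^1$ has a nonzero matrix element between distinct components $\sigma$ and $\tau$.

Let $n=2m$. Since $S^1$ transforms in the adjoint representation, $\tau-\sigma$ must be a root. By \eqref{dec} it is $\pm(\epsilon_j+\epsilon_{j+1})$ for one of the listed $j$, and we may take the plus sign. Then $c=\tau_j+m-j-1$, and \eqref{ratio} follows from \eqref{reven}.

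Let $n$ be odd. Identify $W_{1/2}\otimes W_{1/2}$ with the even Clifford algebra. Then $S^1_{\mu\nu}$ is multiplication by $\frac14[\gamma_\mu,\gamma_\nu]$, which changes the degree $k$ by $0$ or $\pm2$. Since $C_k=k(n-k)$, condition \eqref{ratio} is \eqref{rodd}. This proves \eqref{rB}.

On a product $w_1\otimes w_2\otimes w_3$ consider the operators
\[
S_{\mu\nu}=\sum_kS^k_{\mu\nu},\qquad\widehat S_{\mu\nu}=\sum_ku_kS^k_{\mu\nu}+\tfrac12\sum_{k<l}B^{kl}_{\mu\nu},
\]
where $B^{kl}$ is $B$ in positions $k,l$. By \eqref{rB} and invariance, $\check r_{k,k+1}(u_k-u_{k+1})$ intertwines these operators and exchanges $u_k$ with $u_{k+1}$.

For distinct $u_k$, the operators $\sum S^k$ and $\sum u_kS^k$ generate three copies of $so(n)$, and so act irreducibly. Irreducibility is an open condition. Rescaling all $u_k$ by a large factor, we see that $S$ and $\widehat S$ act irreducibly for generic $u_k$.

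By Schur's lemma the two sides of \eqref{rYB}, with $a=u_2-u_3$ and $b=u_1-u_2$, are proportional. They agree on the product of highest vectors, on which every $r$ equals $1$. Hence they are equal for generic parameters, and so as rational functions. \qed

\end{document}
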